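# Spreading of finite clouds of tracers in closed basins: beyond the linear saturation law

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time that a cloud of $N$ passive tracers needs to reach the radius $\delta$ in a closed basin stirred by a time-periodic incompressible flow. Artale, Boffetta, Celani, Cencini and Vulpiani proposed that the finite size Lyapunov exponent vanishes linearly at the radius $\delta_{max}$ of the uniform distribution, with a constant equal to the relaxation rate of the tracer density.

We prove that for uniformly distributed releases the constant never equals that rate, and that on an open set of flows the linear law fails with every constant. For non-degenerate steady flows with molecular diffusion we find the correct constant, and we show that the law ends at distance $N^{-1/2}$ from $\delta_{max}$.

A finite cloud goes on to reach radii beyond $\delta_{max}$, and there a universal law does hold. We obtain it for large $N$, with its exact prefactor. With any positive molecular diffusivity, the crossing rate is the same for all flows in a given basin. Without diffusion, for non-degenerate flows that mix at a polynomial rate, it depends on the flow through one Eulerian average.

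## 1. Introduction

Pollutants in an enclosed sea and reactants in a stirred vessel spread in a domain that is not much larger than the eddies. An effective diffusivity is then of little use, and the spreading has to be described scale by scale.

A tracer in a basin $\Omega\subset\mathbb R^d$ obeys

$$dx=u(x,t)\,dt+\sqrt{2D_0}\,dB, \tag{1}$$

with normal reflection at the walls. Here $u$ is incompressible, $B$ is a Brownian motion, and $D_0\ge0$ is the molecular diffusivity.

Building on [2], Artale et al. [1] measured the mean time $\tau(\delta)$ in which the radius of a cloud grows from $\delta$ to $r\delta$. This defines the finite size Lyapunov exponent $\lambda(\delta)=\ln r/\tau(\delta)$. Their main prediction for closed basins is

$$\lambda(\delta)\simeq\kappa\,\frac{\delta_{max}-\delta}{\delta},\qquad \kappa=\gamma, \tag{2}$$

where $e^{-\gamma}$ is the modulus of the second eigenvalue of the Perron–Frobenius operator. They derived (2) for a continuum of one-dimensional random walkers, and argued that it holds whenever the density relaxes exponentially.

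The exponent $\lambda(\delta)$ is now a standard tool [3, 4]. We know of no proof of (2) for a class of flows, and of no version for finitely many tracers. Its hypothesis is also restrictive, because no-slip walls can slow the relaxation to a power law [5].

For a finite cloud, large radii are reached through rare fluctuations. The closest earlier work on such events is of three kinds:

- Sanders and Larralde [6] studied first-passage times of density fluctuations of independent lattice walkers, and obtained asymptotics in a mean-field approximation.
- Sharp exit rates are known for weakly noisy irreversible diffusions in a fixed dimension [7, 8].
- Exponential hitting laws are known for small targets in a fixed chaotic system [9].

In our problem the dimension $Nd$ tends to infinity and there may be no noise. Moreover, $\lambda(\delta)$ requires the mean of the hitting time, and not only its limit distribution.

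Within one period of the flow we use the double sum method of Pickands [10], together with exponential tilting and a local limit theorem, as in the theory of nearly Gaussian random fields [11, 12]. The further work is to treat the nonlinear observable, to pass to exponentially long times under weak mixing, and to control the mean.

Section 2 defines the quantities. Section 3 states the results and applies them to a disk. Section 4 gives the conclusions, and the proofs are in the Appendix.

## 2. Finite size Lyapunov exponent of a finite cloud

A simple example shows what (2) leaves out. Release Brownian walkers at $x_0\in[-L,L]$, with reflecting ends. The relaxation rate is $\gamma=\pi^2D_0/4L^2$, and the Fourier expansion of the density gives the variance

$$\frac{L^2}{3}-\frac{64L^2}{\pi^4}\sin^2\!\Big(\frac{\pi x_0}{2L}\Big)e^{-2\gamma t}+O(e^{-4\gamma t}).$$

For $x_0\ne0$ the radius therefore approaches $\delta_{max}=L/\sqrt3$ at the rate $2\gamma$. Also, a finite number of walkers will eventually gather near the two ends, so their radius does not stay below $\delta_{max}$.

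In general, let $\Omega$ be bounded and connected, with smooth boundary and centroid at the origin. Let $u$ be continuous, uniformly Lipschitz in $x$, divergence free, tangent to the boundary, and of period 1 in time. We write $\langle\cdot\rangle$ for the uniform average over $\Omega$, so that $\delta_{max}^2=\langle|x|^2\rangle$. Let $\delta_c$ be the radius of the smallest ball containing $\Omega$. No cloud has radius greater than $\delta_c$.

In one experiment, $N$ tracers are drawn independently from a distribution $p$ and follow (1) with independent noises. The average over experiments, that is over $p$, is $\langle\cdot\rangle_e$. For $D_0>0$ the distributions $p$ are arbitrary. For $D_0=0$ they have densities with uniformly bounded Lipschitz norms. Put

$$R_N^2(t)=\frac1N\sum_{i=1}^N|x_i(t)-\bar x(t)|^2,\qquad T_N(\delta)=\inf\{t\ge0:R_N(t)\ge\delta\},$$

where $\bar x$ is the center of mass, and

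$$\Theta_N(\delta)=\langle \mathbb E\,T_N(\delta)\rangle_e,\qquad \lambda_N(\delta)=\frac{\ln r}{\Theta_N(r\delta)-\Theta_N(\delta)}. \tag{3}$$

For the continuum cloud, $R^2_\infty(t)$ is the variance of the position of one tracer. It defines $T_\infty$ and $\Theta_\infty$ in the same way. Since $\lambda=1/(\delta\,\Theta')$ in the limit $r\to1$, the law (2) implies

$$\Theta_\infty(\delta)\sim\frac1\kappa\ln\frac1{\delta_{max}-\delta}\qquad(\delta\uparrow\delta_{max}). \tag{4}$$

We shall test it in this integrated form.

For $\delta_{max}<\delta<\delta_c$ we need some geometric quantities. Given $\theta>0$ and $m\in\mathbb R^d$, set

$$y=x-m,\qquad f=|y|^2,\qquad Z=\langle e^{\theta f}\rangle,\qquad \langle\phi\rangle_\theta=\langle\phi\,e^{\theta f}\rangle/Z .$$

There is exactly one pair $(\theta,m)$ with

$$\langle y\rangle_\theta=0,\qquad\langle f\rangle_\theta=\delta^2, \tag{5}$$

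and it depends smoothly on $\delta$ (Appendix A). With $v=\langle f^2\rangle_\theta-\delta^4$ and $w=\langle fy\rangle_\theta$, define

$$I(\delta)=\theta\delta^2-\ln Z,\qquad \Gamma=\langle yy^T\rangle_\theta-\frac{ww^T}{v},\qquad K(\delta)=v\det(1+2\theta\Gamma). \tag{6}$$

These depend only on $\delta$ and the shape of the basin. The velocity will enter through

$$\sigma(t)^2=4\langle(u\cdot y)^2\rangle_\theta+\frac2\theta\,|\langle u\rangle_\theta|^2,\qquad\bar\sigma=\int_0^1\sigma(t)\,dt. \tag{7}$$

## 3. Analytical results

### 3.1 The limits of the linear law

We first make the hypothesis of [1] precise.

**(S)** The Perron–Frobenius operator $\mathcal L$ of one period acts on a Banach space in which the distributions $p$ form a bounded set. The first and second moments of $x(s)$, $0\le s\le1$, are uniformly bounded functionals on this space. Moreover

$$\mathcal L^np=\text{uniform}+\mathcal L^n\Pi p+O(e^{-\gamma'n}),\qquad\gamma'>\gamma>0,$$

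where $\Pi$ is a finite rank spectral projection for eigenvalues of modulus $e^{-\gamma}$.

For $D_0>0$ the operator $\mathcal L$ is compact, so (S) holds whenever there is a nonzero second eigenvalue.

**Theorem 1.** *Assume (S), and let $\langle p\rangle_e$ be uniform. Then*

$$\limsup_{\delta\uparrow\delta_{max}}\frac{\Theta_\infty(\delta)}{\ln[1/(\delta_{max}-\delta)]}<\frac1\gamma .$$

*In particular, (2) cannot hold with $\kappa=\gamma$.*

The reason is that the slowest mode averages to zero over the releases. Either it does not contribute linearly to the radius, or it carries a positive fraction of the clouds past $\delta_{max}$ in finite time.

For steady flows we can identify the constant and include finite $N$. Let $q_0$ be the fraction of experiments with $R_\infty(t)<\delta_{max}$ for all $t$, and $q_1$ the fraction with $R_\infty(t)\le\delta_{max}$ for all $t$. They differ only by the clouds that touch $\delta_{max}$ without crossing it.

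**Theorem 2.** *Let $u$ be steady and $D_0>0$, and release each cloud at a uniformly chosen point. Suppose that the slowest decaying eigenvalues of $D_0\Delta+u\cdot\nabla$, of real part $-\gamma$, are one simple real eigenvalue or one simple conjugate pair. Suppose that $|x|^2$ has nonzero spectral projection on them. Then:*

*(a) $\Theta_\infty(\delta)/\ln[1/(\delta_{max}-\delta)]\to q_0/\gamma$ as $\delta\uparrow\delta_{max}$.*

*(b) If $\delta_N\le\delta_{max}$ and $\delta_N\to\delta_{max}$, all limit points of*

$$\Theta_N(\delta_N)\big/\ln\min\{(\delta_{max}-\delta_N)^{-1},\sqrt N\}$$

*lie in $[q_0/\gamma,\,q_1/\gamma]$.*

*(c) One has $q_1<1$, and $q_1=0$ in the case of a conjugate pair.*

When $q_0>0$, equation (4) thus holds with $\kappa=\gamma/q_0$. For a finite cloud its divergence is cut off at $\delta_{max}-\delta\approx N^{-1/2}$. For a conjugate pair, (2) is false for every finite $\kappa$.

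### 3.2 The universal law beyond saturation

For $D_0>0$ we need no further hypothesis. For $D_0=0$ we need two.

**(M) Polynomial mixing.** For each $k$ there are $C_k,a_k>0$ such that, for Lipschitz functions $\phi_l$ and integers $0=j_0<\dots<j_k$ with gaps at least $g$,

$$\Big|\Big\langle\prod_{l=0}^k\phi_l(x(j_l))\Big\rangle-\prod_{l=0}^k\langle\phi_l\rangle\Big|\le C_k\,g^{-a_k}\prod_{l=0}^k\|\phi_l\|_{Lip}.$$

**(E) No exact echo.** For the point $m$ of (5), the function $u(x,t)\cdot(x-m)$ is not identically zero at any time. For $t\ne t'$, the distances $|x(t)-m|$ and $|x(t')-m|$ differ on some trajectory.

The exponents $a_k$ may be arbitrarily small, so no spectral gap is required. Bounds of the type (M) are known for mixing maps modelled by Young towers with polynomial tails [13]. Condition (E) excludes, for example, a flow that exactly retraces its motion.

Define

$$\nu_N(\delta)=e^{-NI(\delta)}\times\begin{cases}4D_0\,\theta\delta^2\sqrt{\dfrac{N}{2\pi K}}, & D_0>0,\\[3mm] \dfrac{\bar\sigma}{2\pi\sqrt K}, & D_0=0.\end{cases} \tag{8}$$

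Let $q(\delta)$ be the fraction of experiments with $\sup_tR_\infty(t)<\delta$.

**Theorem 3.** *Let $D_0>0$, or let $D_0=0$ and assume (M).*

*(a) If $\delta<\delta_{max}$ is a continuity point of $\Theta_\infty$, then $\Theta_N(\delta)\to\Theta_\infty(\delta)$.*

*(b) Let $\delta_N\to\delta\in(\delta_{max},\delta_c)$, and assume (E) if $D_0=0$. In every experiment with $\sup_tR_\infty(t)<\delta$, the variable $\nu_N(\delta_N)T_N(\delta_N)$ converges in law to an exponential variable of mean one, and its mean tends to one. If $q$ is continuous at $\delta$, then*

$$\nu_N(\delta_N)\,\Theta_N(\delta_N)\to q(\delta). \tag{9}$$

The functions $\Theta_\infty$ and $q$ are monotone, so the continuity conditions exclude only countably many scales. The factor $q$ records the initial transient and equals 1 beyond the largest overshoot. If the densities $p$ are uniformly bounded, this happens for $\delta$ near $\delta_c$, because the flow preserves the bound.

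Suppose $q(\delta)>0$ and take $r=e^{s/N}$. Since $I'(\delta)=2\theta\delta$, equations (3) and (9) give

$$\lambda_N(\delta)\sim\frac{2s\theta\delta^2}{e^{2s\theta\delta^2}-1}\;\frac{e^{-NI(\delta)}}{q(\delta)}\times\begin{cases}D_0\sqrt{\dfrac{2}{\pi NK}}, & D_0>0,\\[3mm] \dfrac{\bar\sigma}{4\pi N\theta\delta^2\sqrt K}, & D_0=0.\end{cases} \tag{10}$$

The first factor tends to 1 for finely spaced thresholds, $s\to0$.

The rate (8) contains no eigenvalue, and for $D_0>0$ it does not contain the velocity. The mechanism is incompressibility, which gives

$$\langle (u\cdot y)\,\phi(f)\rangle=0\quad\text{for every continuous }\phi. \tag{11}$$

A cloud of radius $\delta$ is most likely to have density proportional to $e^{\theta f}$. By (11), advection gives the radius of such a cloud no mean velocity.

### 3.3 Flows in a disk

In the unit disk, $\delta_{max}=1/\sqrt2$ and $\delta_c=1$. By symmetry $m=w=0$, and $f$ is uniformly distributed on $[0,1]$. Hence

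$$\delta^2=\frac1{1-e^{-\theta}}-\frac1\theta,\qquad I=\theta\delta^2-\ln\frac{e^\theta-1}\theta,\qquad K=\Big(\frac1{\theta^2}-\frac1{4\sinh^2(\theta/2)}\Big)(1+\theta\delta^2)^2 .$$

For $D_0>0$ these formulas give the crossing rate of every flow in the disk.

The disk also carries an open set of flows for which the linear law fails. In polar coordinates $(\varrho,\varphi)$ consider

$$\mathcal A_\epsilon=D_0\Delta+\omega\,\partial_\varphi+\epsilon\,\nabla^\perp\psi\cdot\nabla,\qquad D_0>0,\quad\omega\ne0,$$

with $\psi$ smooth and compactly supported. At $\epsilon=0$ the slowest eigenvalues are the simple pair $-D_0j^2\pm i\omega$, where $j$ is the first zero of $J_1'$. For small $\epsilon$ they continue to a simple pair $z_\epsilon,\bar z_\epsilon$, which is still the slowest. Let $\phi_\epsilon$ be the eigenfunction of the transposed operator for $z_\epsilon$, with $\phi_0=J_1(j\varrho)e^{-i\varphi}$.

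Let $g_\epsilon$ be the Neumann solution of $(z_\epsilon-D_0\Delta)g_\epsilon=|x|^2$. It exists because $z_\epsilon$ is not real, and it is radial and not constant. From $\int\phi_\epsilon(z_\epsilon-\mathcal A_\epsilon)g_\epsilon=0$ we get

$$\int\phi_\epsilon|x|^2=\epsilon\int\phi_\epsilon\nabla^\perp\psi\cdot\nabla g_\epsilon=-\epsilon\int\psi\,\nabla^\perp\phi_0\cdot\nabla g_0+o(\epsilon).$$

Now $|\nabla^\perp\phi_0\cdot\nabla g_0|=|g_0'\phi_0|/\varrho$ is not identically zero, so some real $\psi$ makes the last integral nonzero. For small $\epsilon\neq0$, Theorem 2 then applies with a conjugate pair. Its hypotheses persist under small changes of the steady field $u$ in the supremum norm, since these are small relatively bounded perturbations of the operator.

## 4. Conclusions

Below $\delta_{max}$, the approach to saturation depends on the phase of the slowest mode and on the fraction of clouds that overshoot. For uniform releases, the limiting constant in (2), when it exists, is strictly larger than the relaxation rate. Beyond $\delta_{max}$, the finite size Lyapunov exponent obeys the explicit law (10), which has no fitted constant and does not require exponential relaxation.

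The results have the following limits. Theorem 2 establishes the corrected linear law only in the integrated form (4). Theorem 3 takes $N\to\infty$ at a fixed flow and diffusivity, and does not cover scales that tend to $\delta_{max}$ from above. It is unconditional for $D_0>0$. For $D_0=0$, mixing remains a hypothesis, as it was in [1], and we have not verified it for the models simulated there.

## Appendix

Constants $c,C,a>0$ may change from line to line and do not depend on $N$. Put $\alpha=1$ if $D_0>0$ and $\alpha=2$ if $D_0=0$. A tracer is called *stationary* if it is uniformly distributed at time 0, and hence at all times.

### A. Preliminaries

**Solution of (5).** For $\theta>0$, the function $\ln Z$ is strictly convex and coercive in $m$. Its minimizer is the only $m$ with $\langle y\rangle_\theta=0$. The minimum $\Psi(\theta)$ satisfies

$$\Psi'=\langle f\rangle_\theta,\qquad\Psi''=v-w^T\big(\langle yy^T\rangle_\theta+1/(2\theta)\big)^{-1}w>0,$$

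because the covariance matrix of $(f,y)$ is positive definite. As $\theta\to0$ we have $\Psi'\to\delta_{max}^2$. As $\theta\to\infty$ we have $\Psi/\theta\to\min_m\max_xf=\delta_c^2$, so $\Psi'\to\delta_c^2$. This gives existence, uniqueness and smoothness. It also gives $I'=2\theta\delta$ and $I(\delta_{max}^+)=0$.

We need three properties of a single tracer.

**(P1) Short times.** For $h\le1$, the variable $h^{-\alpha/2}\max_{s\le h}|x(t+s)-x(t)|$ is subgaussian, uniformly in $t$, $h$ and $x(t)$. If $x(t)$ has bounded density, then for fixed $s$ and $h\to0$,

$$h^{-\alpha/2}\big(x(t+hs)-x(t)\big)=\begin{cases}\sqrt{2D_0}\,B(s)+o(1),&\alpha=1,\\ s\,u(x(t),t)+o(1),&\alpha=2,\end{cases}$$

in all moments. Here $B$ is a Brownian motion independent of $x(t)$.

For $\alpha=2$ this is immediate. For $\alpha=1$ only the boundary local time needs an estimate. Take a smooth function of the distance to the wall, constant outside a layer of width $c\sqrt h$, with inward derivative 1 at the wall. We can arrange that it is $O(\sqrt h)$, with gradient $O(1)$ and Hessian $O(h^{-1/2})$. Itô's formula bounds the local time by $C\sqrt h$ plus a martingale of quadratic variation at most $Ch$. This proves the subgaussian bound. The expansion follows because the probability of meeting the wall tends to zero.

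We use (P1) with Dudley's inequality [14]. If $n$ independent processes on a bounded interval have increments of subgaussian norm at most $Cn^{-1/2}|s-s'|^{\alpha/2}$, the oscillation of their centered sum is subgaussian uniformly in $n$. Its modulus of continuity tends to zero in probability, also uniformly in $n$.

**(P2) Coupling.** Assume (M) if $D_0=0$. Fix $k$ and $\ell_0$, and let $0=j_0<j_1<\dots<j_k$ be integers with gaps at least $g$. The paths on the intervals $[j_l,j_l+\ell_0]$, $1\le l\le k$, can be coupled to $k$ independent stationary paths, with mean uniform distance at most $Cg^{-a}$. This is uniform in $p$.

For $D_0=0$, expand a 1-Lipschitz function on $\Omega^k$ in a product partition of unity of mesh $h$, and apply (M) with $\phi_0$ proportional to $p$. The Wasserstein distance between the law of $(x(j_1),\dots,x(j_k))$ and the uniform law is then at most $Ch+Ch^{-k(d+1)}g^{-a_k}$. Optimize $h$, and extend the coupling to paths by Gronwall's inequality.

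For $D_0>0$, the Neumann heat kernel at time 1 is bounded below. Girsanov's formula and the Cauchy–Schwarz inequality show that any set of at least half the volume has probability at least $c$ after one period, from every starting point. Thus one period contracts total variation by a factor $1-c$, and the Markov property gives (P2).

**(P3) Separation.** Under the hypotheses of Theorem 3(b), a stationary tracer satisfies

$$\rho(t,t'):=Z^{-1}\mathbb E\,e^{\theta[f(x(t))+f(x(t'))]/2}\le1-c\min(1,|t-t'|^\alpha).$$

Indeed,

$$1-\rho=\frac1{2Z}\mathbb E\big(e^{\theta f(x(t))/2}-e^{\theta f(x(t'))/2}\big)^2\ge c\,\mathbb E\big(f(x(t))-f(x(t'))\big)^2.$$

For small $|t-t'|$ the last mean is at least $c|t-t'|^\alpha$, by (P1) and, if $D_0=0$, by (E). For large $|t-t'|$ it tends to twice the variance of $f$, by (P2). In between it is continuous and positive, by (E) or by the existence of a transition density. Periodicity and compactness give the bound, uniformly for radii near $\delta$.

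### B. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** We have

$$R_\infty^2(t)-\delta_{max}^2=\big(\mathbb E|x(t)|^2-\delta_{max}^2\big)-|\mathbb Ex(t)|^2=a_t(p)+O(e^{-\gamma''t}), \tag{12}$$

where $\gamma<\gamma''<\min(\gamma',2\gamma)$ and $a_t(p)$ is the contribution of $\Pi p$ to the second moment. The functions $p\mapsto a_t(p)$ lie in one finite-dimensional space of bounded functions. Since $\langle p\rangle_e$ is uniform, $\langle a_t\rangle_e=O(e^{-\gamma''t})$.

Put $\Lambda=\ln[1/(\delta_{max}-\delta)]$. By (12), $T_\infty\le(1/\gamma+o(1))\Lambda$ uniformly in $p$. If every $a_t$ vanishes almost everywhere, the same bound holds almost everywhere with $\gamma''$ in place of $\gamma$, and we are done.

Otherwise, for some $s$, the sequence $n\mapsto a_{n+s}$ is a nonzero exponential polynomial whose bases have modulus $e^{-\gamma}$. Along a subsequence its norm is at least $ce^{-\gamma n}$, and $a_{n+s}/\|a_{n+s}\|$ converges in $L^\infty$ to a function $a\neq0$ with $\langle a\rangle_e=0$.

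The set $\{a>0\}$ therefore has measure $\eta>0$. By (12), its clouds exceed $\delta_{max}$ at a finite time, so $T_\infty/\Lambda\to0$ there. The reverse Fatou lemma bounds the upper limit of $\Theta_\infty/\Lambda$ by $(1-\eta)/\gamma$. ∎

**Proof of Theorem 2.** Now (12) holds with $a_t=e^{-\gamma t}\,\mathrm{Re}[\phi(x_0)e^{i\omega t}]$, where $x_0$ is the release point and $\phi$ is an eigenfunction of zero mean. In the real case $\omega=0$ and $\phi$ is real. A nonzero solution of $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$ in a connected domain vanishes only on a null set [15].

If $\omega\ne0$, every cloud with $\phi(x_0)\ne0$ overshoots $\delta_{max}$. If $\omega=0$, every cloud with $\phi(x_0)>0$ does. This proves (c).

Almost every cloud counted in $q_0$ thus has $\omega=0$ and $\phi(x_0)<0$. It satisfies

$$c(x_0)e^{-\gamma t}\le\delta_{max}^2-R_\infty^2(t)\le Ce^{-\gamma t}\qquad(t\ge0). \tag{13}$$

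For the clouds not counted in $q_0$, the time $T_\infty(\delta_{max})$ is finite. Dominated convergence proves (a).

For (b), let $\Lambda$ be the logarithm in the statement, so that $e^{-\Lambda}=\max(\delta_{max}-\delta_N,N^{-1/2})$. Fix $\eta>0$ and $k$, and start the tracers at arbitrary points. At the times $t_l=(1+\eta)\Lambda/\gamma+l\sqrt\Lambda$, $1\le l\le k$, the first two moments of each tracer are within $o(e^{-\Lambda})$ of their uniform values. Therefore

$$R_N^2(t_l)=\delta_{max}^2+o(e^{-\Lambda})+N^{-1/2}\zeta_l .$$

By (P2) and the central limit theorem, the $\zeta_l$ converge to independent centered normal variables with a fixed positive variance. For large $N$, the event $\zeta_l>1$ implies $R_N(t_l)\ge\delta_N$.

As $k$ is arbitrary, $\mathbb P(T_N>(1+2\eta)\Lambda/\gamma)\to0$ uniformly in the starting points. By the Markov property, $T_N/\Lambda$ has uniformly geometric tails, and its mean is at most $1/\gamma+o(1)$. For a cloud that overshoots, the law of large numbers makes $T_N$ bounded in probability, so $\mathbb ET_N=o(\Lambda)$. This gives the upper bound $q_1/\gamma$.

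Dudley's inequality on each unit interval shows that $\max_{t\le\Lambda/\gamma}|R_N^2-R_\infty^2|=O(\Lambda N^{-1/2})$ in probability. Under (13), the deficit $\delta_{max}^2-R_\infty^2$ is at least $ce^{-(1-\eta)\Lambda}$ up to time $(1-\eta)\Lambda/\gamma$. This is much larger than both $\Lambda N^{-1/2}$ and $\delta_{max}-\delta_N$. So no crossing occurs by that time, with probability tending to one. Fatou's lemma gives the lower bound $q_0/\gamma$. ∎

### C. Crossings within one period

In this part the tracers are stationary. The quantities (5)–(8) are evaluated at $\delta_N$, and limits at $\delta$. Put

$$S=NR_N^2,\qquad b=N\delta_N^2,\qquad\varepsilon=N^{-1/\alpha},\qquad P_N=\frac{e^{-NI}}{\theta\sqrt{2\pi NK}}.$$

With $G(t)=\sum_if(x_i(t))-b$ and $W(t)=N^{-1/2}\sum_iy_i(t)$, we have

$$S-b=G-|W|^2. \tag{14}$$

**Lemma 1.** *For fixed $\ell\ge0$, uniformly in $t$,*

$$\mathbb P\Big(\max_{[t,t+\ell\varepsilon]}S\ge b\Big)\sim P_NH_t(\ell).$$

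*Here $H_t(\ell)$ is continuous in $t$ and $H_t(0)=1$. As $\ell\to\infty$, uniformly in $t$,*

$$\frac{H_t(\ell)}\ell\to\mathcal H_t=\begin{cases}4D_0\theta^2\delta^2,&\alpha=1,\\ \theta\sigma(t)/\sqrt{2\pi},&\alpha=2.\end{cases}$$

*Proof.* We let $t$ vary along an arbitrary convergent sequence, which gives the uniformity. Let $Q_t$ be the law obtained by giving each tracer the weight $e^{\theta f(x(t))}/Z$. Write $G=G(t)$, $W=W(t)$, and

$$A(s)=G(t+\varepsilon s)-G,\qquad U(s)=W(t+\varepsilon s)-W,\qquad Y=\max_{0\le s\le\ell}\big(A(s)-|W+U(s)|^2\big).$$

By (14), the probability equals

$$e^{-NI}\,\mathbb E_{Q_t}[e^{-\theta G};\,G\ge-Y]. \tag{15}$$

*Step 1: Gaussian limit.* Let $\xi$ be one tracer's contribution to $A(s)$. Invariance of the uniform law gives $\mathbb E_{Q_t}e^{\theta\xi}=1$. By (P1), $\xi$ has subgaussian norm $O(N^{-1/2})$, so

$$\mathbb E_{Q_t}\xi=-\tfrac\theta2\,\mathbb E_{Q_t}\xi^2+O(N^{-3/2}).$$

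Together with (P1), the central limit theorem and Dudley's inequality, this shows that $(G/\sqrt N,W,A,U)$ converges to a Gaussian limit, in the uniform topology for $A$ and $U$. Call its first component $G_\infty$. It has variance $v$. Given $G_\infty=0$, the limit of $W$ has covariance $\Gamma$.

For $\alpha=1$ the limits are

$$U=0,\qquad A(s)=\sqrt{8D_0\delta^2}\,B(s)-4\theta D_0\delta^2s, \tag{16}$$

with $B$ independent of $(G_\infty,W)$. For $\alpha=2$, with $\bar u=\langle u\rangle_\theta$, they are

$$U(s)=\bar us,\qquad A(s)=2Vs-2\theta\langle(u\cdot y)^2\rangle_\theta\,s^2. \tag{17}$$

Here $V$ is centered, with variance $\langle(u\cdot y)^2\rangle_\theta$. It is uncorrelated with $G_\infty$ by (11). Integration by parts gives $\mathrm{Cov}(V,W)=\langle(u\cdot y)y\rangle_\theta=-\bar u/(2\theta)$.

*Step 2: splitting the cloud.* Divide the tracers into two halves. By the Berry–Esseen inequality, the contribution of either half to $G$ lies in a given unit interval with probability at most $CN^{-1/2}$. Hence, for any $D\ge0$ determined by one half,

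$$\sqrt N\,\mathbb E_{Q_t}[e^{-\theta G};\,G\ge-D\mid\text{that half}]\le Ce^{\theta D}. \tag{18}$$

Let $\Delta_1,\Delta_2$ be the maxima over $s\le\ell$ of the absolute contributions of the two halves to $A(s)$. The estimates of Step 1 bound all their exponential moments uniformly in $N$. Also $Y\le2\max(\Delta_1,\Delta_2)$.

Multiply the expectation in (15) by $\sqrt N$. The part coming from $|G|>z$ is then at most

$$Ce^{-\theta z}+C\sum_{n=1,2}\mathbb E_{Q_t}[e^{2\theta\Delta_n};\,2\Delta_n>z],$$

which tends to zero as $z\to\infty$, uniformly in $N$.

*Step 3: local limit.* We use the Fourier method of [16]. Let $\zeta$ be a fixed linear combination of one tracer's centered contributions to $W$ and to finitely many values of $A$ and $U$. Put $\phi_N(k)=\mathbb E_{Q_t}e^{ik(f-\delta_N^2)+i\zeta}$. Since $f$ has a density, on every bounded interval of $k$ we have

$$|\phi_N(k)|\le1-ck^2+C|k|N^{-1/2}+C/N.$$

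Thus $|\phi_N(k/\sqrt N)|^N\le Ce^{-ck^2}$ on the corresponding range. Let $h$ be integrable with compactly supported Fourier transform. Fourier inversion and dominated convergence give

$$\sqrt N\,\mathbb E_{Q_t}\big[h(G)e^{i\sum_n\zeta_n}\big]\to\frac{\int h}{\sqrt{2\pi v}}\;\mathbb E[e^{i\zeta_\infty}\mid G_\infty=0],$$

where the sum runs over the tracers and $\zeta_\infty$ is its Gaussian limit.

Apply this to $h(z)=h_0(z)e^{ikz}$, where $h_0$ is such a function with $0<h_0(z)\le C/(1+z^2)$. Lévy's theorem gives convergence of the finite-dimensional distributions of $(G,W,A,U)$ under the finite measures $\sqrt N\,h_0(G)\,dQ_t$.

These measures are also tight on path space. Indeed, a modulus of continuity is at most the sum of those of the two halves, and the mean of $\sqrt N\,h_0(G)$ given either half is bounded.

So under $\sqrt N\,Q_t$, on bounded sets of $G$, the limit is the product of $(2\pi v)^{-1/2}dG$ and the Gaussian law conditioned on $G_\infty=0$. The set $G=-Y$ is null for this limit. With Step 2, we find that (15) is asymptotic to

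$$\frac{e^{-NI}}{\theta\sqrt{2\pi Nv}}\;\mathbb E[e^{\theta Y}\mid G_\infty=0].$$

*Step 4: evaluation.* We have $\mathbb E[e^{-\theta|W|^2}\mid G_\infty=0]=\det(1+2\theta\Gamma)^{-1/2}$, which produces $P_N$. The remaining factor $H_t(\ell)$ is the mean of $e^{\theta(Y+|W|^2)}$ under the conditional law reweighted by $e^{-\theta|W|^2}$.

For $\alpha=1$, equation (16) gives $H_t(\ell)=\mathbb E\max_{s\le\mathcal H_t\ell}e^{\sqrt2B(s)-s}$. This is asymptotic to $\mathcal H_t\ell$, because the Pickands constant of Brownian motion equals 1 [10].

For $\alpha=2$, put $V'=V-\bar u\cdot W$. By (17),

$$Y+|W|^2=\max_{s\le\ell}\big(2V's-\theta\sigma^2s^2/2\big).$$

Given $G_\infty=0$, we have

$$\mathrm{Var}\,V'=\langle(u\cdot y)^2\rangle_\theta+|\bar u|^2/\theta+\bar u^T\Gamma\bar u,\qquad\mathrm{Cov}(V',W)=-\big(\Gamma+1/(2\theta)\big)\bar u .$$

The reweighting lowers this variance by $\bar u^T(\Gamma+1/(2\theta))\bar u$. So $2V'$ becomes a centered normal variable of variance $\sigma^2$. We integrate separately over the cases where the maximum is at $0$, in the interior, and at $\ell$. This gives $H_t(\ell)=\frac12+\theta\sigma\ell/\sqrt{2\pi}+\frac12$. ∎

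**Lemma 2.** *For an interval $J\subset[0,1]$ of positive length,*

$$\mathbb P\Big(\max_JS\ge b\Big)\sim\nu_{N,J}:=\frac{P_N}\varepsilon\int_J\mathcal H_t\,dt.$$

*For $J=[0,1]$ the right side is the rate $\nu_N$ of (8).*

*Proof.* We first show that, for $|t-t'|\le1$,

$$\mathbb P\big(S\text{ reaches }b\text{ in both }[t,t+\varepsilon]\text{ and }[t',t'+\varepsilon]\big)\le CP_N\,e^{-c(|t-t'|/\varepsilon)^\alpha}. \tag{19}$$

On this event $\bar G=(G(t)+G(t'))/2\ge-2\Delta$, where $\Delta$ is one of the four half-cloud maxima of Step 2 at $t$ and $t'$.

Let $\bar Q$ give each tracer the weight $e^{\theta[f(x(t))+f(x(t'))]/2}/(\rho Z)$, with $\rho=\rho(t,t')$. This weight is the geometric mean of those of $Q_t$ and $Q_{t'}$, divided by $\rho$. The Cauchy–Schwarz inequality on the half that determines $\Delta$ gives $\mathbb E_{\bar Q}e^{2\theta\Delta}\le C\rho^{-\lceil N/2\rceil}$.

For $|t-t'|$ below a small constant, the summands of $\bar G$ have variance bounded below, so (18) holds for $\bar Q$ and $\bar G$. Each of the four cases then has probability

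$$\rho^Ne^{-NI}\,\mathbb E_{\bar Q}[e^{-\theta\bar G};\,\bar G\ge-2\Delta]\le CP_N\,\rho^{\lfloor N/2\rfloor}.$$

For larger $|t-t'|$ we omit (18) and lose a factor $\sqrt N$, which is absorbed by $\rho^{\lfloor N/2\rfloor}\le e^{-cN}$. Now (P3) gives (19).

Cut $J$ into cells of length $\ell\varepsilon$, with $\ell$ an integer, and apply the Bonferroni inequalities. In units of $P_N/\varepsilon$, and as $N\to\infty$, the terms are as follows:

- Single cells contribute $\int_JH_t(\ell)\,dt/\ell$, by Lemma 1.
- Pairs of adjacent cells contribute $\int_J[2H_t(\ell)-H_t(2\ell)]\,dt/\ell$, by Lemma 1 and inclusion–exclusion.
- All other pairs contribute at most $C\sum_{k\ge\ell}e^{-ck^\alpha}$, by (19).

As $\ell\to\infty$, the first term tends to $\int_J\mathcal H_t\,dt$ and the other two tend to zero. ∎

### D. Crossings over long times

Now the tracers start from $p$. The estimates in Lemmas 3–5 are uniform in $p$. Fix a closed interval $J\subset[0,1]$ of length less than 1, possibly a point, and define

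$$\chi_j=\min\Big\{1,\;N\big(\max_{j+J}S-b\big)_+\Big\}.$$

Let $\bar\chi$ be its mean for stationary tracers. Changing $b$ by $1/N$ does not affect the asymptotics of Part C. Hence $\bar\chi\sim\nu_{N,J}$, or $\bar\chi\sim P_N$ if $J$ is a point. In both cases $\bar\chi=e^{-NI+O(\ln N)}$.

**Lemma 3.** *Fix $k$. Let $0=j_0<j_1<\dots<j_k$ have gaps at least $g$, where $g^a\ge N$ and $a$ is the exponent in (P2).*

*(i) $\mathbb E\prod_{l=1}^k\chi_{j_l}=\bar\chi^k\big(1+O(N^Cg^{-a})\big)$.*

*(ii) Let $j\ge g$ be a further index, at distance at least $g$ from all but one of $j_1,\dots,j_k$. Then $\mathbb E\,\chi_j\prod_{l=1}^k\chi_{j_l}\le\bar\chi^ke^{-cN}$ for large $N$, with $c$ independent of $g$.*

*Proof.* Let $X^i_j$ be the path of tracer $i$ during period $j$. For $s$ in a grid of mesh $N^{-2}$ in $J$, let $F_s(X)$ be the maximum of $e^{\theta f(X(s'))}$ over $s'\in J\cap[s,s+N^{-2}]$. These functions of the path are uniformly bounded and uniformly Lipschitz. By (P1), their stationary means are $Z+O(1/N)$. By (14),

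$$\chi_j>0\quad\Longrightarrow\quad e^{-\theta b}\prod_iF_s(X_j^i)\ge1\ \text{ for some grid point }s. \tag{20}$$

(i) Apply the coupling (P2) independently to each tracer. Let $z_i$ be the resulting distances, and $\chi'_{j_l}$ the variables computed from the independent stationary paths. Then

$$\Big|\prod\chi_{j_l}-\prod\chi'_{j_l}\Big|\le CN\sum_iz_i\,\Big(\mathbf 1_{\prod\chi_{j_l}>0}+\mathbf 1_{\prod\chi'_{j_l}>0}\Big).$$

Bound each indicator by (20), summed over the grid points. The expectations now factor over the tracers. The tracer that carries $z_i$ contributes at most $Cg^{-a}$, and each other tracer at most $Z^k+C/N$. The total is at most $N^Cg^{-a}e^{-kNI}$, which proves (i).

(ii) Let $j'$ be the exceptional index. For $j$ and $j'$ use the square root of (20), and for the other $k-1$ indices use (20) itself. It suffices to show that one tracer satisfies

$$\mathbb E\Big[\sqrt{F_s(X_j)F_{s'}(X_{j'})}\prod_{j_l\ne j'}F_{s_l}(X_{j_l})\Big]\le(1-c)Z^k.$$

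Fix a large constant $g_0$. If $|j-j'|\ge g_0$, then (P2) bounds the left side by $\langle e^{\theta f/2}\rangle^2Z^{k-1}+o(1)$ plus a term that tends to zero as $g_0\to\infty$. This is enough, because $\langle e^{\theta f/2}\rangle^2<Z$.

If $|j-j'|<g_0$, regard the two periods as parts of one path of length $g_0+1$. Then (P2) bounds the left side by $\rho(j+s,j'+s')Z^k+o(1)$. These two times differ by at least $1-|J|>0$, so (P3) applies. ∎

Given the tracers, let $\xi_j$ be independent Bernoulli variables with means $\chi_j$.

**Lemma 4.** *Fix $\eta>0$ and $k$. Let $n\ge n_0=\lceil e^{\eta N}\rceil$, $\mu=n\bar\chi$, and $\Xi=\sum_{n_0\le j<n_0+n}\xi_j$. Then*

$$\mathbb E\,\Xi(\Xi-1)\cdots(\Xi-k+1)=\mu^k+O\big(e^{-cN}(1+\mu)^k\big).$$

*Proof.* The left side is the sum of $\mathbb E\prod\chi_{j_l}$ over $k$-tuples of distinct indices. Take $g=\lceil e^{\eta'N}\rceil$ with $0<\eta'<\eta$. Group each tuple into maximal runs whose successive gaps are less than $g$.

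There are $n^k(1+O(g/n))$ tuples with $k$ runs. By Lemma 3(i) they contribute $\mu^k(1+O(e^{-cN}))$.

There are at most $Cn^{k'}g^k$ tuples with $k'<k$ runs. Keep two indices from one run and one index from each other run. By Lemma 3(ii), these tuples contribute at most $C\mu^{k'}g^ke^{-cN}$. Choosing $\eta'$ small completes the proof. ∎

**The exponential law in Theorem 3(b).** Suppose $\sup_tR_\infty(t)<\delta$. On an interval $[t,t+h]$,

$$S\le\sum_i\max_{t\le t'\le t+h}|x_i(t')-\mathbb Ex(t)|^2.$$

The summands are independent and bounded. By (P1), their mean is at most $\sup R^2_\infty+C\sqrt h$, which is less than $\delta^2$ for a small fixed $h$. Hoeffding's inequality bounds the probability of a crossing in this interval by $e^{-cN}$. So $\mathbb P(T_N\le n_0)\to0$ if $\eta\in(0,I)$ is small enough.

Take $J=[0,1-\beta]$ and $n=\lfloor s/\nu_N\rfloor-n_0$. By Lemma 4, $\Xi$ converges to a Poisson variable of mean

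$$s_\beta=s\int_J\mathcal H_t\,dt\Big/\int_0^1\mathcal H_t\,dt.$$

Since $\Xi\ge1$ implies a crossing, $\limsup\mathbb P(\nu_NT_N>s)\le e^{-s_\beta}$.

For the opposite bound, lower $b$ by $1/N$ and increase $n$ by one. Then every crossing of the original level in $j+J$ forces $\xi_j=1$. The omitted parts of the periods are controlled by Lemma 4 with $k=1$ and $J=[1-\beta,1]$. Hence

$$\liminf\mathbb P(\nu_NT_N>s)\ge e^{-s_\beta}-(s-s_\beta).$$

Letting $\beta\to0$ gives the limit $e^{-s}$.

### E. Convergence of the mean

Under slow mixing, a single tracer may be trapped for a time of infinite mean. The next lemma shows that this does not affect a large cloud. Its proof does not use (E).

**Lemma 5.** *Let $\delta_N\to\delta\in(\delta_{max},\delta_c)$ and $\eta>0$. For large $N$,*

$$\mathbb P(T_N(\delta_N)>t)\le t^{-2}\qquad\text{for all }t\ge e^{N(I(\delta)+\eta)}.$$

*Proof.* Choose $\delta'\in(\delta,\delta_c)$ and $\beta>0$ with $(1-2\beta)(I(\delta)+\eta)>I(\delta')$. Let $a\le1$ be an exponent valid in (P2) for $k\le2$. Put $\beta'=a\beta/2$ and $L_0=\lceil3/\beta'\rceil$. Then fix an integer $L$ with $(1-L_0/L)\delta'^2>\delta^2$.

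Form $L$ disjoint groups of $n=\lfloor N/L\rfloor$ tracers. Let $\mathcal J_0$ be the set of multiples of $g=\lceil t^\beta\rceil$ in $(0,t]$. Apply Lemma 3(i), for $k=1$ and $k=2$, to one group at radius $\delta'$ with $J=\{0\}$. Here $\bar\chi=e^{-nI(\delta')+O(\ln N)}$.

Say that a group *succeeds* on a set $\mathcal J\subset\mathcal J_0$ if its radius is at least $\delta'$ at $\bar\chi|\mathcal J|/2$ or more times of $\mathcal J$. For a given $\mathcal J$, Chebyshev's inequality for $\sum_{j\in\mathcal J}\chi_j$ bounds the probability of failure by

$$\frac C{\bar\chi|\mathcal J|}+N^Cg^{-a}. \tag{21}$$

Examine the groups in order. If group $l$ succeeds on $\mathcal J_{l-1}$, let $\mathcal J_l$ be the set of times in $\mathcal J_{l-1}$ at which its radius is at least $\delta'$. If it fails, let $\mathcal J_l=\mathcal J_{l-1}$.

In every case $|\mathcal J_l|\ge(\bar\chi/2)^l|\mathcal J_0|>0$. The choice of $\beta$ then gives $\bar\chi|\mathcal J_{l-1}|\ge t^\beta$ for $l\le L$ and large $N$. The groups are independent, so by (21) each one fails with conditional probability at most $t^{-\beta'}$. The probability of $L_0$ or more failures is at most $2^Lt^{-3}\le t^{-2}$.

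Otherwise, at any time in $\mathcal J_L$, at least $L-L_0$ groups have radius at least $\delta'$. Since $S=\min_z\sum_i|x_i-z|^2$ is superadditive over groups, at that time $S\ge(L-L_0)n\delta'^2\ge N\delta_N^2$. ∎

**Proof of Theorem 3(b).** Let $t\ge1/\nu_N$. Apply Lemma 4 with $J=[0,1/2]$, $\eta=I(\delta)/2$ and $n=\lfloor t\rfloor-n_0$, so that $\mu\ge c\nu_Nt$. The first four factorial moments give

$$\mathbb E(\Xi-\mu)^4=3\mu^2+\mu+O\big(e^{-cN}(1+\mu)^4\big).$$

Consequently, for some $c_1>0$,

$$\mathbb P(T_N>t)\le\mathbb P(\Xi=0)\le C(\nu_Nt)^{-2}+Ce^{-c_1N}.$$

Use this bound up to $t_1=e^{N(I(\delta)+c_1/2)}$, and Lemma 5 afterwards. For $s\ge1$,

$$\nu_N\int_{s/\nu_N}^\infty\mathbb P(T_N>t)\,dt\le\frac Cs+C\nu_Nt_1e^{-c_1N}+\frac{\nu_N}{t_1}=\frac Cs+o(1).$$

Thus $\nu_NT_N$ is uniformly integrable as $N\to\infty$, uniformly in $p$.

If $\sup R_\infty<\delta$, the exponential law now gives $\nu_N\mathbb ET_N\to1$. If $\sup R_\infty>\delta$, the law of large numbers makes $T_N$ bounded in probability, so $\nu_N\mathbb ET_N\to0$. At a continuity point of $q$ the remaining experiments have measure zero. Dominated convergence gives (9). ∎

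**Proof of Theorem 3(a).** By (P2), there is a time $t_0$, independent of $p$, after which $R_\infty>(\delta+\delta_{max})/2$. Hoeffding's inequality for the first two empirical moments gives $\mathbb P(T_N>t_0)\le Ce^{-cN}$.

Apply Lemma 5 at a radius just above $\delta_{max}$, where $I<c/2$. It gives $\mathbb P(T_N(\delta)>t)\le t^{-2}$ for $t\ge e^{cN/2}$. Together the two bounds show that $\mathbb E(T_N-t_0)_+\to0$, uniformly in $p$.

On $[0,t_0]$ we have $R_N\to R_\infty$ uniformly, in probability. So $\min(T_N,t_0)\to T_\infty$ in probability whenever $T_\infty$ is continuous at $\delta$. Each $T_\infty$ is monotone in $\delta$ and their average is continuous there, so this holds for almost every experiment. Bounded convergence completes the proof. ∎
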